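# Locally maximally entangleable states and W-type states of arbitrary order

Claude

*Autonomous unpublished manuscript*

We study which states with few excitations are equivalent to locally maximally entangleable (LME) states under stochastic local operations and classical communication (SLOCC). A W-type state of order $k$ is, up to SLOCC, the $k$-excitation Dicke state plus arbitrary terms with fewer excitations. Order one gives the usual W class. We prove that (i) an $n$-qubit LME state of this type exists if and only if $n\le 2k+1$; (ii) the two-excitation Dicke state is SLOCC equivalent to an LME state exactly when $3\le n\le5$; and (iii) every state in the SLOCC class of a genuinely entangled LME state has a component with $\Omega(\log n)$ excitations. The logarithmic order is optimal, and for hypergraph states the exact threshold is $\log_3 n+O(1)$.

PACS number(s): 03.67.Mn, 03.67.Ac

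## I. INTRODUCTION

The W state represents one of the two SLOCC classes of genuine three-qubit entanglement [1]. It is the first member of the family of *Dicke states*

$$|D_n^k\rangle\equiv\sum_{|S|=k}|S\rangle,\qquad 1\le k<n. \tag{1}$$

Here $|S\rangle$ is the $n$-qubit basis state with 1 (an *excitation*) on the qubits in $S$ and 0 elsewhere, and we omit normalization throughout. LME states were introduced in Ref. [2]. They include graph states and hypergraph states [3], and can be prepared from a product state by phase gates.

Ref. [2] shows that $|D_3^1\rangle$ is not LME, and Ref. [4] extends this to all $n\ge3$. Qu, Wang, Bao and Li [5] find that the SLOCC class of $|D_n^1\rangle$ contains LME states for $n=3$ but not for $n\ge4$. More recently, Ref. [6] studies encodings more general than the LME one, under local unitaries rather than SLOCC. To our knowledge, the result of Ref. [5] has not been extended beyond one excitation.

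It is natural to ask what happens with $k$ excitations. We give three answers.

(i) For every $k$, some $n$-qubit W-type state of order $k$ is LME if and only if $n\le2k+1$. The case $k=1$ is the result of Ref. [5].

(ii) No Dicke state with $|n-2k|\ge2$ is SLOCC equivalent to an LME state, whereas $|D_4^2\rangle$ and $|D_5^2\rangle$ are.

(iii) No genuinely entangled state with at most $k$ excitations, whatever its coefficients, is SLOCC equivalent to an LME state once $n>2k+k^{3/2}5^k$. Exponential growth in $k$ is unavoidable. For hypergraph states the largest possible $n$ is $\Theta(3^k)$.

Result (iii) is related to the Nisan–Szegedy theorem that a Boolean function of low degree depends on few variables [7–9]. The proofs of that theorem use the gap between the two values of the function. Continuous phases have no such gap, and Lemma 3 below supplies a substitute.

Section II fixes the notation and states the known results that we use. Section III proves (i)–(iii), and Sec. IV concludes.

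## II. PRELIMINARIES

Two states are *SLOCC equivalent* if they are related by $A_1\otimes\cdots\otimes A_n$ with all $A_j$ invertible. They are *LU equivalent* if the $A_j$ can be taken unitary. The *excitation number* $\mathrm{ex}(\phi)$ is the least $k$ such that $|\phi\rangle$ is SLOCC equivalent to a state

$$\sum_{|S|\le k}c_S|S\rangle. \tag{2}$$

For $1\le k<n$, we call $|\phi\rangle$ a *W-type state of order $k$* if it is SLOCC equivalent to a state (2) with $c_S=1$ for all $|S|=k$. The other coefficients are arbitrary. For $k=1$, the map $|1\rangle\mapsto|1\rangle-c_\emptyset|0\rangle$ on one qubit removes $c_\emptyset$, so we recover the SLOCC class of the W state.

By Theorem 2 of Ref. [2], a state is LME if and only if it is LU equivalent to a state whose amplitudes in the computational basis all have modulus one. Hypergraph states are, up to a global phase, the states with all amplitudes $\pm1$ [3].

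Label the amplitudes by $s\in\{\pm1\}^n$, with $s_j=1$ for $|0\rangle$ and $s_j=-1$ for $|1\rangle$. Applying $A_1\otimes\cdots\otimes A_n$ to (2) gives the amplitudes

$$\psi(s)=\sum_{|S|\le k}c_S\prod_{j\in S}b_j(s_j)\prod_{j\notin S}a_j(s_j), \tag{3}$$

where $a_j,b_j:\{\pm1\}\to\mathbb C$ are the linearly independent columns of $A_j$. Hence *the state (2) is SLOCC equivalent to an LME state if and only if $|\psi|\equiv1$ for some choice of these pairs.*

We call qubit $j$ *balanced* if $|a_j(1)|=|a_j(-1)|$, and *singular* if $a_j$ has a zero. A singular qubit is unbalanced. For a nonsingular qubit we write

$$z_j\equiv b_j/a_j=\mu_j+\gamma_js_j, \tag{4}$$

where $\gamma_j\neq0$ by linear independence. We denote the $r$th elementary symmetric polynomial by $e_r$.

Every function $P:\{\pm1\}^n\to\mathbb C$ is a unique linear combination of the monomials $s^S\equiv\prod_{j\in S}s_j$, and degrees refer to this expansion. Following Ref. [8], let $w_j(P)\equiv2^{-d_j}$, where $d_j$ is the largest degree of a monomial of $P$ containing $s_j$. Set $w_j(P)\equiv0$ if $P$ does not depend on $s_j$, and let $w(P)\equiv\sum_jw_j(P)$. For $i\ne j$,

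$$w_j(P)\le\tfrac12\left[w_j(P|_{s_i=1})+w_j(P|_{s_i=-1})\right]. \tag{5}$$

The argument of Ref. [8] for (5) also applies to complex functions. Let $f\neq0$ be the coefficient of $s_j$ in $P$. Fixing $s_i$ cannot raise $\deg f$, which gives (5) when both restrictions of $f$ are nonzero. If one of them vanishes, then $f=(1\pm s_i)f'$ with $\deg f'=\deg f-1$, and (5) is an equality. Ref. [9] proves that

$$w(P)\le4.416\quad\text{for every }\pm1\text{-valued }P. \tag{6}$$

Finally, for a polynomial in formal variables $x_1,\dots,x_n$, let $\|\sum_\alpha f_\alpha x^\alpha\|^2\equiv\sum_\alpha\alpha_1!\cdots\alpha_n!\,|f_\alpha|^2$. Bombieri's inequalities [10, 11] state that homogeneous $F,G$ of degrees $d,d'$ satisfy

$$\|F\|^2\|G\|^2\le\|FG\|^2\le\binom{d+d'}{d}\|F\|^2\|G\|^2. \tag{7}$$

## III. MAIN RESULTS

We begin with the negative half of result (i), for which two lemmas are needed.

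*Lemma 1.* Suppose that $|\psi|\equiv1$ in (3). Then at most $k$ qubits are singular and at most $2k$ are unbalanced. If $\psi$ is $\pm1$-valued, then $a_j^2$ is nonconstant for at most $2k$ qubits.

*Proof.* If $k+1$ qubits were singular, fixing each at the zero of its $a_j$ would make every term of (3) vanish.

Suppose that $R$ is a set of $2k+1$ unbalanced qubits. For $j\in R$, define

$$\tau_jf\equiv|a_j(-1)|^2f|_{s_j=1}-|a_j(1)|^2f|_{s_j=-1}.$$

Then $\tau_j|a_j|^2=0$ and $\tau_j1\neq0$. The term of $\psi\bar\psi$ indexed by $(S,T)$ depends on $s_j$ only through the factor $|a_j|^2$ whenever $j\notin S\cup T$. Some such $j$ lies in $R$, since $|S\cup T|\le2k$. Thus $\prod_{j\in R}\tau_j$ annihilates $\psi\bar\psi$ but not the constant 1, a contradiction.

For the last claim, repeat the argument with $\psi^2$ and $a_j^2$ in place of $\psi\bar\psi$ and $|a_j|^2$. ∎

*Lemma 2.* Suppose that $|\psi|\equiv1$ in (3), with $k\ge1$, $n\ge2k+1$, and $c_S=1$ for all $|S|=k$. If no qubit is singular, then at most one qubit is balanced.

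*Proof.* The function $P\equiv\psi/\prod_ja_j=\sum_Sc_S\prod_{j\in S}z_j$ has degree $k$, and its part of degree $k$ is $e_k(\gamma_1s_1,\dots,\gamma_ns_n)$. Let $|R|=2k$. Since $s^Ss^T=s^{S\triangle T}$, the monomial $s^R$ arises in $P\bar P$ only from partitions of $R$ into two sets of size $k$. Its coefficient is therefore

$$\Big(\prod_{j\in R}\bar\gamma_j\Big)\,e_k(\zeta_R),\qquad \zeta_R\equiv(\zeta_j)_{j\in R},\quad\zeta_j\equiv\gamma_j/\bar\gamma_j. \tag{8}$$

On the other hand, $P\bar P=\prod_j|a_j|^{-2}$ does not depend on any balanced qubit. Hence $e_k(\zeta_R)=0$ whenever $R$ contains a balanced qubit.

Assume that two qubits are balanced, and take a set $T$ of $2k+1$ qubits containing both. Then $e_k(\zeta_{T\setminus\{j\}})=0$ for all $j\in T$. We now apply the standard descent for elementary symmetric polynomials, based on

$$\sum_{j\in T}e_r(\zeta_{T\setminus\{j\}})=(2k+1-r)\,e_r(\zeta_T),\qquad e_r(\zeta_T)=e_r(\zeta_{T\setminus\{j\}})+\zeta_je_{r-1}(\zeta_{T\setminus\{j\}}). \tag{9}$$

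Let $1\le r\le k$, and suppose that all $e_r(\zeta_{T\setminus\{j\}})$ vanish. The first identity gives $e_r(\zeta_T)=0$. Since $\zeta_j\ne0$, the second shows that all $e_{r-1}(\zeta_{T\setminus\{j\}})$ vanish. Descending from $r=k$, we reach $e_0=0$, which is false. ∎

*Proposition 1.* If $n\ge2k+2$, then no $n$-qubit W-type state of order $k$ is LME.

*Proof.* We use induction on $k$. Assume that $|\psi|\equiv1$ in (3), with $c_S=1$ for $|S|=k$. By Lemma 1, at least two qubits are balanced. By Lemma 2, some qubit must then be singular, say $a_n(\sigma)=0$. Linear independence gives $b_n(\sigma)\ne0$ and $a_n(-\sigma)\neq0$. Nonzero constant factors below can be absorbed into $(a_1,b_1)$. We distinguish two cases.

(a) $k=1$. Here $\psi|_{s_n=\sigma}=b_n(\sigma)\prod_{j<n}a_j$ has modulus one, so all qubits $j<n$ are balanced. The restriction $\psi|_{s_n=-\sigma}$ is $a_n(-\sigma)$ times an expression (3) of order one on these $n-1\ge3$ qubits. This contradicts Lemma 2.

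(b) $k\ge2$. The restriction $\psi|_{s_n=\sigma}$ is $b_n(\sigma)$ times an expression (3) with coefficients $c_{S\cup\{n\}}$. It describes an LME W-type state of order $k-1$ on $n-1\ge2(k-1)+2$ qubits. This contradicts the induction hypothesis. ∎

The proof does not use trace decompositions. This matters already for $k=1$, since the form of the local unitaries used in Ref. [5] is derived for trace decompositions, and the normal form used there is one only when its $|0\cdots0\rangle$ component vanishes.

Proposition 1 applies to every symmetric state $\sum_{r\le k}c_r|D_n^r\rangle$ with $c_k\neq0$ and $1\le k\le n/2-1$, where $|D_n^0\rangle\equiv|0\cdots0\rangle$. In particular, as flipping all qubits exchanges $k$ and $n-k$, no Dicke state with $|n-2k|\ge2$ is SLOCC equivalent to an LME state. The next proposition shows that the threshold is exact for every order.

*Proposition 2.* If $1\le k<n\le2k+1$, then some $n$-qubit W-type state of order $k$ is LME.

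*Proof.* First let $n=2k+1$. For $\epsilon>0$, consider the real polynomial

$$h(u)\equiv\sum_{r=0}^{2k}\binom ur\epsilon^r.$$

It satisfies $h(u)=(1+\epsilon)^u$ for $u=0,1,\dots,2k$. As $\epsilon\to0$, the coefficients of $h(v/\epsilon)$ tend to those of $E(v)\equiv\sum_{r=0}^{2k}v^r/r!$, and the leading coefficient stays fixed. At a real minimum $v_0$ of $E$ we have $E'(v_0)=0$, so $v_0\neq0$ and $E(v_0)=v_0^{2k}/(2k)!>0$. Thus $E$ has no real zero, and neither has $h$ for small $\epsilon$.

Fix such an $\epsilon$. For real $u$ we can write $h(u)=|q(u)|^2$, where

$$q(u)=C\prod_{r=1}^k(u-\rho_r),\qquad C>0,\quad\operatorname{Im}\rho_r>0.$$

Write $q=q_1+iq_2$ with real polynomials $q_1,q_2$. Then $\deg q_1=k$. Also $\deg q_2=k-1$, because its coefficient of $u^{k-1}$ is $-C\sum_r\operatorname{Im}\rho_r\ne0$. Define

$$\psi(s)\equiv(1+\epsilon)^{-u/2}\left[q_1(u)+is_nq_2(u)\right],\qquad u\equiv\sum_{j=1}^{2k}\frac{1+s_j}2. \tag{10}$$

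Then $|\psi|\equiv1$.

The highest-degree part of $u^r$ is $2^{-r}r!\,e_r(s_1,\dots,s_{2k})$. Hence the bracket in (10) has degree $k$, and its part of degree $k$ is $\alpha\,e_k(s_1,\dots,s_{2k},\lambda s_n)$ for some $\alpha,\lambda\neq0$. So (10) has the form (3), with $c_S=1$ for $|S|=k$, if we take

$$a_j=(1+\epsilon)^{-(1+s_j)/4},\quad b_j=s_ja_j\quad(j\le2k),\qquad a_n=\alpha,\quad b_n=\alpha\lambda s_n.$$

For smaller $n>k$, fix the values of the surplus qubits. Since no $a_j$ vanishes, this preserves both $|\psi|\equiv1$ and the order. ∎

For $k\ge2$, the W-type states of order $k$ need not form a single SLOCC class. Proposition 2 therefore does not decide the Dicke states themselves. We now decide them for two excitations.

*Proposition 3.* The state $|D_n^2\rangle$ is SLOCC equivalent to an LME state if and only if $3\le n\le5$.

*Proof.* Proposition 1 excludes $n\ge6$. The state $|D_3^2\rangle$ is LU equivalent to $|D_3^1\rangle$ and is covered by Proposition 2. Two cases remain.

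(a) $n=4$. Take

$$z_1=\frac{s_1+i\sqrt3}2,\qquad z_2=\frac{s_2-i\sqrt3}2,\qquad z_3=\frac{\sqrt3+is_3}2. \tag{11}$$

All three have modulus one, so $e_2(z)=z_1z_2z_3\,\overline{e_1(z)}$ and

$$|e_2(z)|^2=|e_1(z)|^2=\tfrac12(\sqrt3+s_1)(\sqrt3+s_2).$$

Let $a_j=(\sqrt3+s_j)^{-1/2}$ for $j=1,2$, let $a_3=\sqrt2$, and let $b_j=z_ja_j$ for $j\le3$. Let $a_4=(1+s_4)/2$ and $b_4=(1-s_4)/2$. Then (3) becomes $\psi=a_1a_2a_3[a_4e_2(z)+b_4e_1(z)]$, which has modulus one.

(b) $n=5$. For real $m,\kappa$ and $g>0$, take

$$z_j=m+s_j\quad(j\le4),\qquad z_5=2\kappa-3m+i\sqrt g\,s_5.$$

Put $y\equiv(s_1+\dots+s_4)/2$, $\beta\equiv4\kappa m-3m^2$ and $\eta\equiv\kappa^2-1/4$. From

$$e_2(z)=2\left[y^2+3my+3m^2-1+z_5(y+2m)\right]$$

we obtain

$$\tfrac14|e_2(z)|^2=(y^2+2\kappa y+\beta-1)^2+g(y+2m)^2. \tag{12}$$

Substituting the five possible values $y=0,\pm1,\pm2$ verifies that

$$24\prod_{j=1}^4\Big(\kappa+\frac{s_j}2\Big)=y^4+4\kappa y^3+(12\eta-1)y^2+(24\eta-4)\kappa y+24\eta^2. \tag{13}$$

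The right-hand sides of (12) and (13) coincide provided that

$$g=8\eta-2\beta,\qquad gm=\kappa(6\eta-\beta),\qquad\Delta\equiv(\beta-1)^2+4gm^2-24\eta^2=0. \tag{14}$$

Let $t\in[9/10,1]$ and $N(t)\equiv6t^3-11t^2+12t-6$. The polynomial $N$ is increasing and $N(9/10)=33/125$, so $N>0$ on this interval. Set

$$\kappa=\sqrt{\frac{4t-3}{2N}},\qquad m=t\kappa,\qquad g=\frac{t(4-3t)}N>0. \tag{15}$$

Then $\eta=(2t-1)g/4>0$ and $\beta=(4t-3)g/2$, so the first two equations in (14) hold for all $t$. At the endpoints we have

| $t$ | $m^2$ | $g$ | $\eta$ | $\beta$ | $\Delta$ |
|---|---|---|---|---|---|
| $9/10$ | $81/88$ | $195/44$ | $39/44$ | $117/88$ | $-18815/7744$ |
| $1$ | $1/2$ | $1$ | $1/4$ | $1/2$ | $3/4$ |

By continuity, $\Delta=0$ for some $t$ in the interval. For this $t$ we have $\kappa>1/2$, because $\eta>0$. Take $a_j=(\kappa+s_j/2)^{-1/2}$ for $j\le4$, $a_5=96^{-1/2}$, and $b_j=z_ja_j$ for all $j$. Then $\psi=e_2(z)\prod_ja_j$ has modulus one. ∎

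We turn to result (iii), where all coefficients in (2) are arbitrary. The following lemma replaces the block sensitivity bound used for Boolean functions in Refs. [8, 9]. It combines (7) with a rescaling of the variables of the kind introduced by Kempf and Ness [12].

*Lemma 3.* Let $P:\{\pm1\}^n\to\mathbb C$ have constant modulus and degree $d\ge1$. Then $P$ has at most $2d\binom{2d-2}{d-1}$ pairwise disjoint monomials of degree $d$.

*Proof.* Let $p_S$ be the coefficients of $P$. Define the formal polynomials

$$F\equiv\sum_{|S|=d}p_Sx^S,\qquad G\equiv\sum_{|S|=d}\bar p_Sx^S.$$

For $|R|=2d$, the coefficient of $x^R$ in $FG$ equals the coefficient of $s^R$ in the constant function $P\bar P$, and so vanishes. Thus every monomial of $FG$ is divisible by some $x_j^2$. This remains true after the substitution $x_j\to e^{u_j/2}x_j$ for any $u\in\mathbb R^n$. From now on, $F$ and $G$ denote the rescaled polynomials.

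Write $F_j\equiv\partial F/\partial x_j$ and $G_j\equiv\partial G/\partial x_j$, which do not contain $x_j$. The terms of $FG$ divisible by $x_j^2$ sum to $x_j^2F_jG_j$, whose squared norm is $2\|F_jG_j\|^2$. Using both inequalities in (7), we find

$$\|F\|^4\le\|FG\|^2\le2\sum_j\|F_jG_j\|^2\le2\binom{2d-2}{d-1}\sum_j\|F_j\|^4. \tag{16}$$

The numbers $I_j(u)\equiv\|F_j\|^2/\|F\|^2$ sum to $d$. Hence (16) implies, for every $u$,

$$1\le2d\binom{2d-2}{d-1}\max_jI_j(u). \tag{17}$$

Now let $M_1,\dots,M_\ell$ be disjoint sets of size $d$ with $p_{M_i}\ne0$. Writing $u(S)\equiv\sum_{j\in S}u_j$, define

$$\Phi(u)\equiv\log\sum_{|S|=d}|p_S|^2e^{u(S)}-\frac1\ell\sum_{i=1}^\ell u(M_i). \tag{18}$$

The first term is at least $\log|p_{M_i}|^2+u(M_i)$ for each $i$. Averaging over $i$ shows that $\Phi$ is bounded below.

For $\delta>0$, let $u$ minimize $\Phi(u)+\delta|u|^2$. Then $\delta|u|^2\le\Phi(0)-\inf\Phi$, so $|\nabla\Phi(u)|=2\delta|u|=O(\sqrt\delta)$. But $\partial\Phi/\partial u_j$ equals $I_j(u)-1/\ell$ for $j\in\bigcup_iM_i$, and $I_j(u)$ otherwise. Therefore $\max_jI_j(u)\le1/\ell+O(\sqrt\delta)$. Letting $\delta\to0$ in (17) proves the lemma. ∎

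With this lemma, the induction of Chiarelli, Hatami and Saks [8] extends to continuous phases.

*Lemma 4.* If $P$ has constant modulus and degree at most $d$, then $w(P)\le d^{3/2}2^d$. In particular, $P$ depends on at most $d^{3/2}4^d$ variables.

*Proof.* Let $\omega_d$ be the supremum of $w$ over such functions, so that $\omega_0=0$. Given $P$ of degree $d\ge1$, let $H$ be the set of variables in a maximal family of disjoint monomials of degree $d$. Lemma 3 and the bound $\binom{2d-2}{d-1}\le4^{d-1}/\sqrt d$ give $|H|\le\frac12d^{3/2}4^d$.

Each $j\in H$ has $w_j(P)=2^{-d}$. By maximality, $H$ meets every monomial of degree $d$. Fixing the variables in $H$ thus leaves a function of constant modulus and degree at most $d-1$. Repeated use of (5) for $j\notin H$ yields

$$\omega_d\le\omega_{d-1}+\tfrac12d^{3/2}2^d.$$

Summing gives $\omega_d\le d^{3/2}2^d$. The last claim follows because each variable on which $P$ depends contributes at least $2^{-d}$ to $w(P)$. ∎

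*Proposition 4.* Let $|\phi\rangle$ be an $n$-qubit LME state in which every qubit is entangled with the rest, and let $\mathrm{ex}(\phi)\le k$. Then

$$n\le2k+k^{3/2}5^k. \tag{19}$$

If $|\phi\rangle$ is a hypergraph state, then

$$n\le2k+4.416\cdot3^k. \tag{20}$$

*Proof.* Up to local unitaries, $|\phi\rangle$ has amplitudes (3) with $|\psi|\equiv1$. Let $\Sigma$ be the set of singular qubits and $\Gamma\supseteq\Sigma$ the set of unbalanced ones. By Lemma 1, $|\Sigma|\le k$ and $|\Gamma|\le2k$.

For an assignment $\sigma\in\{\pm1\}^\Sigma$, let $r$ be the number of $j\in\Sigma$ with $a_j(\sigma_j)=0$, and put

$$P_\sigma\equiv\psi|_\sigma\Big/\prod_{j\notin\Sigma}a_j. \tag{21}$$

Only the sets $S$ containing these $r$ qubits contribute to $\psi|_\sigma$. By (4), it follows that $\deg P_\sigma\le k-r$.

If we also fix the qubits in $\Gamma\setminus\Sigma$, then $P_\sigma$ becomes a function of constant modulus. Inequality (5) and Lemma 4 therefore give

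$$\sum_{j\notin\Gamma}w_j(P_\sigma)\le k^{3/2}2^{k-r}.$$

Every nonzero term on the left is at least $2^{r-k}$. Hence $P_\sigma$ depends on at most $k^{3/2}4^{k-r}$ qubits outside $\Gamma$.

Each qubit $j\notin\Gamma$ occurs in some $P_\sigma$. Otherwise $\psi$ would be $a_j(s_j)$ times a function of the other qubits, and qubit $j$ would be unentangled. There are $\binom{|\Sigma|}r$ assignments with a given $r$, so

$$n-|\Gamma|\le k^{3/2}\sum_r\binom{|\Sigma|}r4^{k-r}=k^{3/2}4^k(5/4)^{|\Sigma|}\le k^{3/2}5^k.$$

This proves (19).

For a hypergraph state, take $\psi$ to be $\pm1$-valued, and let $\Gamma$ instead be the set of qubits for which $a_j^2$ is nonconstant. Again $\Sigma\subseteq\Gamma$, and $|\Gamma|\le2k$ by Lemma 1. After the qubits in $\Gamma\setminus\Sigma$ are fixed, $P_\sigma$ has constant square, so it is a multiple of a $\pm1$-valued function. Using (6) in place of Lemma 4 gives

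$$n-|\Gamma|\le4.416\sum_r\binom{|\Sigma|}r2^{k-r}\le4.416\cdot3^k.$$

This proves (20). ∎

The bound (20) is optimal up to a constant factor. To show this, we combine the decision-tree functions of Nisan and Szegedy [7] with $k$ singular qubits that serve as an address.

*Proposition 5.* For $k\ge1$ and $k<n\le k+3^k-2^k$, there is a genuinely entangled $n$-qubit hypergraph state with excitation number at most $k$.

*Proof.* For $0\le\ell\le2^d-1$, there is a $\pm1$-valued function of degree at most $d$ that depends on exactly $\ell$ variables. For $\ell=0$ or $1$, take the constant 1 or a single variable. For larger $\ell$, take

$$\frac{1+s}2f+\frac{1-s}2f',$$

where $s$ is a new variable and $f,f'$ are such functions of degree at most $d-1$ on disjoint sets of $\ell-1$ variables in total.

Call the first $k$ qubits address qubits. Divide the others into disjoint, possibly empty, blocks indexed by $Y\subseteq\{1,\dots,k\}$, with block $Y$ of size at most $2^{k-|Y|}-1$. This is possible because these bounds sum to $3^k-2^k$. Choose a $\pm1$-valued $f_Y$ of degree at most $k-|Y|$ that depends exactly on block $Y$. Define

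$$|\phi\rangle\equiv\sum_Y|Y\rangle\otimes|f_Y\rangle, \tag{22}$$

where $|f_Y\rangle$ is the state of the last $n-k$ qubits with amplitudes $f_Y$. This is a hypergraph state. Hadamard gates on the last $n-k$ qubits turn $|f_Y\rangle$ into a state with at most $k-|Y|$ excitations. Hence $\mathrm{ex}(\phi)\le k$.

Suppose that $|\phi\rangle$ is a product across some bipartition, and let $j$ belong to block $Y$. The factor by which flipping qubit $j$ changes an amplitude can then depend only on the qubits on the same side as $j$. This factor is $-1$ at some basis state with address $Y$, and it becomes $+1$ when any address qubit is flipped. So all address qubits lie on the side of $j$. This holds for every $j>k$, and the bipartition is therefore trivial. ∎

According to Propositions 4 and 5, the least excitation number $k_{\min}(n)$ of a genuinely entangled $n$-qubit LME state satisfies

$$(1-o(1))\log_5n\le k_{\min}(n)\le\log_3n+O(1). \tag{23}$$

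Among hypergraph states, the minimum equals $\log_3n+O(1)$.

## IV. CONCLUSIONS

The exclusion of the W class found in Ref. [5] is the first case of an exact threshold: a W-type state of order $k$ can be LME if and only if $n\le2k+1$. Consequently, no Dicke state with $|n-2k|\ge2$ is SLOCC equivalent to an LME state, while every other Dicke state of at most five qubits is. Without any assumption on the coefficients, a genuinely entangled state needs a number of excitations logarithmic in $n$ before its SLOCC class can contain an LME state, and this order is attained.

Two questions are left open. We have not decided the Dicke states with $n\ge6$ and $|n-2k|\le1$. Also, for general LME states the two bases in (23) differ. A polynomial bound in Lemma 3 would give $k_{\min}(n)=\log_3n+O(1)$ by the same proof.
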